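\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{Which random matrix ensembles have a Pfaffian structure?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kieburg and Guhr showed that averaged ratios of characteristic polynomials are Pfaffians if the joint eigenvalue density is a Vandermonde determinant times one- and two-point weights. We prove that this factorization, with any number of one-point weights, is also necessary. We then decide the question for the $\beta$-ensembles with an arbitrary weight and at least three particles. Their ratios have a Pfaffian structure only in Dyson's three cases. More strongly, they are Pfaffian point processes only for $\beta=1,2,4$, whatever complex kernel is allowed. The same holds for the $\mathrm{Sine}_\beta$ process. No regularity of the kernel is assumed.
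\end{abstract}

\section{Introduction}\label{sec1}

Most exact results in random matrix theory rest on formulae which express all correlations through a kernel in two variables \cite{Meh,For}. Such formulae exist for the eigenvalue correlation functions and for averaged ratios of characteristic polynomials. They are determinants in the unitary class and Pfaffians in the orthogonal and unitary-symplectic classes. We regard a determinant as a special Pfaffian.

Borodin and Strahov \cite{BS} computed the ratios for the three classical ensembles with a general weight. Kieburg and Guhr \cite{KG} traced the Pfaffians back to joint densities which are symmetrizations of
\begin{equation}\label{weight}
 \Delta_n(z)\prod_{i=1}^r h_i(z_i)\prod_{j=1}^s g(z_{r+2j-1},z_{r+2j}),\qquad r+2s=n,
\end{equation}
with $r\le1$. Here $\Delta_n(z)=\prod_{i<j}(z_j-z_i)$. They expected the structure to be more general still. It was later found for $\beta=2$ \cite{Kie1}, for arbitrary $r$ \cite{Kie2,KK} and, in determinantal form, for the polynomial ensembles $s=0$ \cite{BOS,ASW}. Derivatives of such formulae are treated in \cite{AAKP}. All these results give sufficient conditions.

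The natural test of how far the structure extends is the $\beta$-ensemble
\begin{equation}\label{beta}
 \frac1Z\,|\Delta_N(x)|^\beta\prod_{j=1}^N w(x_j),\qquad x\in\R^N,\quad\beta>0,
\end{equation}
together with its bulk limit $\mathrm{Sine}_\beta$ \cite{VV}. Hyperpfaffian formulae are known for certain integers $\beta$ \cite{Sin,SW}, but they are not built from a two-point kernel. It is commonly said that there is no Pfaffian structure for general $\beta$, see e.g.\ \cite{SW,CL}. We know of no proof. The difficulty is that the kernel is unknown, is far from unique, and need not be smooth or self-adjoint.

Here we prove the converse statements. Theorem~\ref{main} says that the ratios have a Pfaffian structure if and only if the ensemble factorizes as in \eqref{weight}. Thus the hypothesis of the main theorem of \cite{KG} can be enlarged no further than to arbitrary $r$. Theorem~\ref{three} says that \eqref{beta} with $N\ge3$, and $\mathrm{Sine}_\beta$, are Pfaffian if and only if $\beta\in\{1,2,4\}$. The bound $N\ge3$ is sharp.

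Section~\ref{sec2} explains the approach and Sec.~\ref{sec3} contains the characterization. The $\beta$-ensembles are the subject of Sec.~\ref{sec4}, and Sec.~\ref{sec5} collects some remarks. The auxiliary statements are proved in Appendix~\ref{app}.

\section{Outline}\label{sec2}

An ensemble is a symmetric, possibly complex, measure of total mass one for $n$ eigenvalues $z_j\in\C$. We write $\langle\cdot\rangle$ for its average and $D(u)=\prod_j(u-z_j)$. We fix a set $\Omega\subset\C$ whose points are almost surely not eigenvalues, and assume that
\[
 Z_k(u,v)=\Big\langle\prod_{a=1}^k\frac{D(u_a)}{D(v_a)}\Big\rangle
\]
exists for all $u_a\in\C$ and distinct $v_a\in\Omega$. The ensemble has a \emph{Pfaffian structure} if there are functions $\cA,\cB,\cC$, with $\cA$ and $\cC$ antisymmetric, such that
\begin{equation}\label{struct}
 \det\Big[\frac1{v_b-u_a}\Big]\,Z_k(u,v)=(-1)^{k(k-1)/2}\Pf\begin{bmatrix}\cA(u_a,u_b)&\cB(u_a,v_b)\\-\cB(u_b,v_a)&\cC(v_a,v_b)\end{bmatrix}
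\end{equation}
for all $k$, whenever no $u_a$ equals a $v_b$. This is the formula of \cite{KG} for equally many polynomials in numerator and denominator, but with the kernels left free. Other ratios arise when arguments are sent to infinity.

Let $\theta_i(\phi)$ be the coefficient of $z^{i-1}$ in the polynomial of degree less than $n$ which interpolates $\phi$ at the eigenvalues, counted with multiplicity. For $c_v(z)=1/(v-z)$ we have
\begin{equation}\label{interp}
 \frac{D(u)}{(v-u)D(v)}=\frac1{v-u}-\sum_{i=1}^n u^{i-1}\theta_i(c_v).
\end{equation}
Let $V$ be spanned by $1,z,\dots,z^{n-1}$ and the $c_v$, $v\in\Omega$. The ensemble defines an alternating $n$-form on $V$,
\begin{equation}\label{omega}
 \omega(\phi_1,\dots,\phi_n)=\big\langle\det[\theta_i(\phi_j)]\big\rangle=\Big\langle\frac{\det[\phi_j(z_i)]}{\Delta_n(z)}\Big\rangle .
\end{equation}
By \eqref{interp} its values are linear combinations of the $Z_k$, so they exist. We say that $\omega$ \emph{factorizes} if
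\begin{equation}\label{fact}
 \omega=c\,h_1\wedge\dots\wedge h_r\wedge g^{\wedge s},\qquad r+2s=n,
\end{equation}
with a constant $c$, linear forms $h_i$ and an alternating $2$-form $g$. For the density \eqref{weight} the Vandermonde determinant cancels in \eqref{omega}, which gives \eqref{fact}.

The case $k=2$ already shows an obstruction. Let $X(u,v)$ be the left side of \eqref{interp} minus its average. Then \eqref{struct} requires
\[
 \big\langle X(u,v)X(u',v')-X(u,v')X(u',v)\big\rangle=-\cA(u,u')\,\cC(v,v').
\]
So the left side has rank at most one as a matrix with rows $(u,u')$ and columns $(v,v')$. The conditions for all $k$ together will give \eqref{fact}.

For correlation functions we know only principal Pfaffians of the kernel, and other arguments are needed. For finite $N$ we use that the correlations of order above $N$ vanish. This forces the kernel into one of two normal forms. For $\mathrm{Sine}_\beta$ we use that the $2^m$ correlations on $m$ points depend on at most $2m^2$ parameters.

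\section{Main result}\label{sec3}

\begin{theorem}\label{main}
An ensemble has a Pfaffian structure if and only if $\omega$ factorizes. If in this case the eigenvalues are real, all absolute moments are finite and $\Omega=\C\setminus\R$, then the joint density is the symmetrization of \eqref{weight} for some distributions $h_i$ on $\R$ and $g$ on $\R^2$.
\end{theorem}

We need a criterion for factorization. It is a version, in a single degree, of the classical description of pure spinors \cite{Che}. Let $\omega$ be an alternating $n$-form on any complex vector space and let $\omega(f_1,\dots,f_n)=1$. For $I=\{i_1<\dots<i_k\}$ let $\omega^I(\phi_1,\dots,\phi_k)$ be the value of $\omega$ when each $f_{i_l}$ is replaced by $\phi_l$. Put
\[
 e_i=\omega^{\{i\}},\qquad \phi^\circ=\phi-\sum_ie_i(\phi)f_i,\qquad\omega_I(\phi_1,\dots,\phi_k)=\omega^I(\phi_1^\circ,\dots,\phi_k^\circ).
\]
In particular,
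\begin{equation}\label{two}
 \omega_{\{i,j\}}(\phi,\phi')=\omega^{\{i,j\}}(\phi,\phi')-e_i(\phi)e_j(\phi')+e_i(\phi')e_j(\phi).
\end{equation}
Pfaffians of odd order are zero by convention.

\begin{lemma}\label{crit}
The form $\omega$ factorizes if and only if there are an antisymmetric $n\times n$ matrix $M$ and an alternating $2$-form $\gamma$ such that, for all $I$,
\begin{equation}\label{wick}
 \omega_I(\phi_1,\dots,\phi_k)=\Pf[M_{ij}]_{i,j\in I}\ \Pf[\gamma(\phi_a,\phi_b)]_{1\le a,b\le k}.
\end{equation}
One can then take the $h_i$ in the span of the $e_i$, and $g$ in the span of the $e_i\wedge e_j$ and $\omega_{\{i,j\}}$.
\end{lemma}

The proof is in Appendix~\ref{a1}.

\begin{proof}[Proof of Theorem~\ref{main}]
For $k=1$, Eq.~\eqref{struct} says that $\cB$ is the average of \eqref{interp}. With this $\cB$, the left side of \eqref{struct} is $\langle\det[\cB+X]\rangle$. We expand both sides in minors of $\cB$. The two expansions carry the same signs. By induction on $k$, Eq.~\eqref{struct} for all $k$ is therefore equivalent to
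\begin{equation}\label{centred}
 \big\langle\det[X(u_a,v_b)]\big\rangle=(-1)^{k(k-1)/2}\Pf[\cA(u_a,u_b)]\,\Pf[\cC(v_a,v_b)]
\end{equation}
for all $k$.

Take $f_i=z^{i-1}$. Then $e_i=\langle\theta_i\rangle$ and $X(u,v)=-\sum_iu^{i-1}\theta_i(c_v^\circ)$. The Cauchy--Binet formula gives
\begin{equation}\label{cb}
 \big\langle\det[X(u_a,v_b)]\big\rangle=(-1)^k\sum_{|I|=k}\det[u_a^{i-1}]_{i\in I}\ \omega_I(c_{v_1},\dots,c_{v_k}).
\end{equation}
Consider kernels of the form
\begin{equation}\label{kernels}
 \cA(u,u')=\sum_{i,j=1}^nM_{ij}u^{i-1}u'^{\,j-1},\qquad\cC(v,v')=-\gamma(c_v,c_{v'}),
\end{equation}
where $\gamma$ vanishes if one argument is a polynomial. Then $\Pf[\cA(u_a,u_b)]=\sum_I\det[u_a^{i-1}]_{i\in I}\Pf[M_{ij}]_{i,j\in I}$. The determinants in this sum are linearly independent polynomials. Hence \eqref{centred} is equivalent to \eqref{wick} for such kernels.

If $\omega$ factorizes, Lemma~\ref{crit} and \eqref{kernels} now give the Pfaffian structure. Conversely, assume \eqref{centred}. If $\cC\equiv0$, we may replace $\cA$ by zero. If $\cC(v,v')\ne0$ for some $v,v'$, then \eqref{centred} and \eqref{cb} with $k=2$ show that $\cA$ has the form \eqref{kernels} away from these two points. This suffices to compare polynomials. Any $\cC$ defines a form $\gamma$, because the $c_v$ and the $f_i$ are a basis of $V$. So \eqref{wick} holds and $\omega$ factorizes.

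Finally, let the eigenvalues be real. By Newton's interpolation formula, $|\theta_i(\phi)|$ is at most a polynomial in the $|z_j|$ times $\|\phi\|=\max_{l<n}\sup_\R|\phi^{(l)}|$. Thus $\omega$ and the $\omega_I$ are continuous for this norm. The closed span of the $c_v$ contains $C_c^\infty(\R)$, since convolution with the Poisson kernel is an integral of functions $c_v$. So \eqref{wick} and \eqref{fact} extend to $C_c^\infty(\R)$, and the $h_i$ and $g$ of Lemma~\ref{crit} are distributions. By density, \eqref{fact} may be evaluated on $\Delta_n\Phi$ for any symmetric test function $\Phi$. The left side is then a constant multiple of $\langle\Phi\rangle$, and the right side is a constant multiple of the integral of $\Phi$ against \eqref{weight}.
\end{proof}

\section{Applications}\label{sec4}

A point process on $\R$ is \emph{Pfaffian} if its correlation functions satisfy
\[
 \rho_k(x_1,\dots,x_k)=\Pf[K(x_i,x_j)]_{1\le i,j\le k}
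\]
for every $k$ and almost every $x$. Here $K$ is any function with values in the complex $2\times2$ matrices such that $K(y,x)=-K(x,y)^T$. This includes determinantal processes and quaternion determinants.

\begin{theorem}\label{three}
Let $\beta>0$ and $N\ge3$. Let $w\ge0$ have finite moments and positive integral.
\begin{enumerate}
\item[(a)] Give each point of \eqref{beta} the multiplicity $q\ge1$, so that $D(u)=\prod_j(u-x_j)^q$, and let $\Omega=\C\setminus\R$. The ensemble has a Pfaffian structure if and only if $(\beta,q)$ is $(1,1)$, $(2,1)$ or $(4,2)$.
\item[(b)] The point process \eqref{beta} is Pfaffian if and only if $\beta\in\{1,2,4\}$.
\item[(c)] The process $\mathrm{Sine}_\beta$ is Pfaffian if and only if $\beta\in\{1,2,4\}$.
\end{enumerate}
\end{theorem}

Sufficiency is known in all three parts \cite{Meh,For,TW,BS,KG}. We prove necessity. For $N=2$ and bounded $w$, the density \eqref{beta} has the form \eqref{weight} for every $\beta$, with $g$ equal to the density divided by $x_2-x_1$. Hence $N\ge3$ cannot be weakened in (a) or (b).

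\subsection{Characteristic polynomials in the $\beta$-ensembles}\label{sec41}

Assume a Pfaffian structure. By the proof of Theorem~\ref{main}, the form $\omega$ factorizes on $C_c^\infty(\R)$, with $n=qN$. The quotient in \eqref{omega} is now $\det[\phi_j^{(l)}(x_i)/l!]/\Delta_N(x)^{q^2}$, with rows $(i,l)$ and $0\le l<q$.

Choose Lebesgue points $a_1<\dots<a_N$ of $w$ with $w(a_i)>0$, such that the Lebesgue points $b>a_N$ with $w(b)>0$ have positive measure. To finitely many of these points $y$ we attach the $q$ functions $\chi_y(x)x^l$, $0\le l<q$. Here the $\chi_y\ge0$ are bump functions with disjoint supports and $\chi_y^q$ is an approximate identity at $y$.

The block structure of the determinant shows that $\omega$ vanishes on $n$ of these functions if some point contributes some but not all of its functions. On the functions of $N$ points $y_1<\dots<y_N$ it is positive, and it tends to a constant times $\Delta_N(y)^{\beta-q^2}\prod_jw(y_j)$ as the bumps shrink. We apply Lemma~\ref{crit}, taking for $f_1,\dots,f_n$ the suitably normalized functions of the points $a_i$. Below, $\alpha_i$ and $\alpha'(b)$ denote nonzero factors.

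Let $q\ge3$. All $e_i$ and $\omega_{\{i,j\}}$ vanish on the functions of a point $b$. By \eqref{wick}, so do all $\omega_I=\omega^I$ with $|I|=q$. But replacing the functions of $a_1$ by those of $b$ gives a nonzero value, a contradiction.

Let $q=2$. Again the $e_i$ vanish on the functions of $b$. By \eqref{wick}, the values obtained by replacing $a_i$ by $b$ form a matrix of rank at most one. Its limit is $\alpha_i\alpha'(b)(b-a_i)^{4-\beta}$. Hence $\beta=4$.

Let $q=1$ and $\delta=\beta-1$. In the limit, $e_i(\chi_b)$ becomes $\alpha_i\alpha'(b)(b-a_i)^{-\delta}$. For $i<j$ and $b<b'$, Eq.~\eqref{two} shows that $\omega_{\{i,j\}}(\chi_b,\chi_{b'})$ becomes $-\alpha_i\alpha_j\alpha'(b)\alpha'(b')T_{ij}$, where
\[
 T_{ij}(b,b')=\frac{[(a_j-a_i)(b'-b)]^\delta+[(b'-a_i)(b-a_j)]^\delta-[(b-a_i)(b'-a_j)]^\delta}{[(b-a_i)(b-a_j)(b'-a_i)(b'-a_j)]^\delta}.
\]
By \eqref{wick}, $T_{12}$ and $T_{13}$ are linearly dependent on a set of positive measure. By analyticity this holds for all $a_N<b<b'$. As $b'\downarrow b$,
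\[
 T_{ij}\sim\begin{cases}(a_j-a_i)^\delta(b'-b)^\delta\,[(b-a_i)(b-a_j)]^{-2\delta},&\delta<1,\\
 -\delta(a_j-a_i)(b'-b)\,[(b-a_i)(b-a_j)]^{-\delta-1},&\delta>1.\end{cases}
\]
For $\delta\notin\{0,1\}$, the limit of $T_{12}/T_{13}$ depends on $b$. Hence $\beta\in\{1,2\}$, and (a) is proved.

\subsection{Correlation functions of the finite $\beta$-ensembles}\label{sec42}

Let $K$ be an antisymmetric matrix with $2\times2$ blocks $K_{xy}$, and let $K_S$ be its restriction to a finite set $S$ of points. We use two operations.

A \emph{gauge transformation} $K_{xy}\mapsto G_xK_{xy}G_y^T$ multiplies $\Pf K_S$ by $\prod_{x\in S}\det G_x$.

The second operation is the particle--hole transformation, cf.~\cite{BS}. If $\Pf K_{S_0}\ne0$, there is an antisymmetric $L$ with
\begin{equation}\label{pivot}
 \Pf L_S=\frac{\Pf K_{S\triangle S_0}}{\Pf K_{S_0}}\qquad\text{for all }S,
\end{equation}
where $\triangle$ is the symmetric difference. To see this, adjoin a copy of each $a\in S_0$, coupled only to $a$ by the unit matrix, and take the Schur complement with respect to $S_0$. Including the copy of $a$ in a Pfaffian deletes $a$ and gives a factor $-1$, which a gauge transformation removes.

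Give the points of $S_0$ the charge $\sigma=-1$ and all others the charge $\sigma=+1$. Put
\begin{equation}\label{Q}
 Q(S)=\prod_{\{y,y'\}\subset S}|y-y'|^{\beta\sigma_y\sigma_{y'}}\quad\text{if $S$ is neutral},\qquad Q(S)=0\quad\text{otherwise}.
\end{equation}
For neutral $S$ we have
\begin{equation}\label{coulomb}
 \frac{|\Delta(S\triangle S_0)|^\beta}{|\Delta(S_0)|^\beta}=Q(S)\prod_{y\in S}t_y,\qquad t_y=\prod_{a\in S_0\setminus\{y\}}|y-a|^{\beta\sigma_y}.
\end{equation}

Now assume that \eqref{beta} is Pfaffian. Sample infinitely many independent points with density proportional to $w$. Almost surely the Pfaffian identity holds on all finite subsets of the sample, and the sample has a finite accumulation point. After a translation and a reflection, we may pass to a sequence which decreases strictly to $0$. Let $S_0$ consist of its first $N$ terms, choose $a_1,a_2,a_3\in S_0$, and call the remaining terms $b_1>b_2>\cdots$. Since $\rho_k=0$ for $k>N$, Eqs.~\eqref{pivot} and \eqref{coulomb} give a matrix $L$ with
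\begin{equation}\label{L}
 \Pf L_S=Q(S)\qquad\text{whenever $S$ has charge}\ge0.
\end{equation}
The following two lemmas are proved in Appendices~\ref{a2} and~\ref{a3}.

\begin{lemma}\label{normal}
After passing to a subsequence of the $b$'s and a gauge transformation preserving \eqref{L}, either $L_{bb'}=0$ for all $b,b'$, or
\begin{equation}\label{tri}
 L_{bb'}=\begin{pmatrix}g(b,b')&0\\0&0\end{pmatrix},\qquad L_{a_ib}=\begin{pmatrix}\xi_i(b)&0\\ *&\eta_i(b)\end{pmatrix},\qquad i=1,2,3.
\end{equation}
\end{lemma}

\begin{lemma}\label{hol}
Let $\phi=(\phi_1,\dots,\phi_d)$ be any complex functions on the sequence $(b_j)$. There are holomorphic functions $\hat\phi=(\hat\phi_1,\dots,\hat\phi_d)$ on a half disc $H=\{|x|<\varepsilon,\ \im x>0\}$ with the following properties.
\begin{enumerate}
\item[(i)] If $\phi_i$ is the restriction of a function holomorphic at $0$, then $\hat\phi_i$ is that function.
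\item[(ii)] If a linear combination of the $\hat\phi_i$ vanishes identically, the same combination of the $\phi_i$ has infinitely many zeros.
\item[(iii)] Let $P_1,P_2$ be polynomials with $(x'-x)^\beta P_1(\phi(x),\phi(x'))=P_2(\phi(x),\phi(x'))$ for all terms $x<x'$ of the sequence. Then the same identity holds for $\hat\phi$ and all $x,x'\in H$ with $\im x'<\im x$, with the principal branch of the power.
\end{enumerate}
\end{lemma}

We write $F_i(x)=(a_i-x)^\beta$ and $(\phi\wedge\psi)(x,x')=\phi(x)\psi(x')-\psi(x)\phi(x')$, and we evaluate \eqref{L} on $S=\{a_i,a_j,b,b'\}$ with $b<b'$. If $L_{bb'}=0$, this Pfaffian is the determinant of the $4\times4$ block joining $a_i,a_j$ to $b,b'$. In the case \eqref{tri}, the second components of $b,b'$ couple only to the second components of $a_i,a_j$. The Pfaffian then equals
\begin{equation}\label{split}
 (\eta_i\wedge\eta_j)\,(\xi_i\wedge\xi_j-\lambda_{ij}g)
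\end{equation}
at $(b,b')$, where $\lambda_{ij}=-\lambda_{ji}$ is the upper left entry of $L_{a_ia_j}$.

\emph{First case: all $L_{bb'}$ vanish, or some $\lambda_{ij}$ with $i\ne j$ vanishes.} The Laplace expansion, or \eqref{split}, shows that $(b'-b)^\beta$ is a symmetric bilinear form in the values of at most six functions at $b$ and $b'$. By Lemma~\ref{hol}, $(x'-x)^\beta$ extends to a symmetric holomorphic kernel of rank at most six on $H\times H$. Therefore $\beta$ is an even integer. The rank of this kernel is then $\beta+1$, so $\beta\in\{2,4\}$.

\emph{Second case: \eqref{tri} holds and $\lambda_{12}\lambda_{13}\lambda_{23}\ne0$.} Put
\[
 W_{ij}=|a_i-a_j|^{-\beta}\,(F_iF_j\eta_i)\wedge(F_iF_j\eta_j).
\]
Then \eqref{L} and \eqref{split} read $(b'-b)^\beta=W_{ij}(\xi_i\wedge\xi_j-\lambda_{ij}g)$. Eliminating $g$, we obtain for $\{i,j,k\}=\{1,2,3\}$
\begin{equation}\label{key}
 (x'-x)^\beta\,(\lambda_{ik}W_{ik}-\lambda_{ij}W_{ij})=W_{ij}W_{ik}\,\big[\xi_i\wedge(\lambda_{ik}\xi_j-\lambda_{ij}\xi_k)\big].
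\end{equation}
By Lemma~\ref{hol} we may assume that all functions in \eqref{key} are holomorphic on $H$. Originally $W_{ij}(b,b')\ne0$ for all $b\ne b'$, so no nontrivial combination of $\eta_i,\eta_j$ had two zeros. By (ii), the holomorphic $W_{ij}$ are not identically zero.

A nonzero kernel $\phi\wedge\psi$ vanishes to exactly first order at a generic point of the diagonal, because the Wronskian of $\phi,\psi$ is not identically zero. So the right side of \eqref{key} is zero or vanishes to order three. The bracket on the left is antisymmetric, so it is zero or vanishes to odd order. As $\beta>0$, either $\beta=2$, or the bracket is zero for every choice of $i$.

In the latter event the three $W_{ij}$ are proportional. Hence the plane spanned by $F_iF_j\eta_i$ and $F_iF_j\eta_j$ is the same for all pairs. It has the two bases $(F_1F_2\eta_1,F_1F_3\eta_1)$ and $(F_2F_1\eta_2,F_2F_3\eta_2)$. Thus $F_1/F_3$ is a M\"obius function of $F_2/F_3$. In the variable $z=(a_2-x)/(a_3-x)$, these two functions are multiples of $(z-z_1)^\beta$ and $z^\beta$ with $z_1\ne0$. Their Schwarzian derivatives must agree:
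\[
 \frac{1-\beta^2}{2(z-z_1)^2}=\frac{1-\beta^2}{2z^2}.
\]
Hence $\beta=1$, and (b) is proved.

\subsection{The $\mathrm{Sine}_\beta$ process}\label{sec43}

We use one fact about $\mathrm{Sine}_\beta$, due to Assiotis and Najnudel \cite[Theorem~1.8]{AN}. For all $\beta>0$ and $k\ge1$,
\begin{equation}\label{fusion}
 \rho_k(x)=|\Delta_k(x)|^\beta\varrho_k(x)\quad\text{with $\varrho_k$ continuous and strictly positive on $\R^k$.}
\end{equation}

For a set $Y$ of $m\ge1$ points, let $\cV_Y$ be the closure of the set of all vectors $(c\Pf K_S)_{S\subset Y}$, where $c\in\C$ and $K$ is antisymmetric. As the closure of a polynomial image, it is an algebraic variety, and
\[
 \dim\cV_Y\le1+\binom{2m}2\le2m^2.
\]
It is stable under multiplication by $\prod_{y\in S}t_y$ and, by \eqref{pivot}, under $S\mapsto S\triangle S_0$. Moreover, for $Y'$ disjoint from $Y$, $t\in\C^{Y'}$ and $t^T=\prod_{y\in T}t_y$,
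\begin{equation}\label{sum}
 \rho\in\cV_{Y\cup Y'}\quad\Longrightarrow\quad\Big(\sum_{T\subset Y'}t^T\rho(S\cup T)\Big)_{S\subset Y}\in\cV_Y .
\end{equation}
Indeed, for generic $K$ and $t$, add $t_y^{-1}$ to the upper right entry of each antisymmetric block $K_{yy}$ with $y\in Y'$, and apply \eqref{pivot} with $S_0=Y'$. The general case follows by continuity.

We also use the following bound.
\begin{itemize}
\item[(D)] If a formal power series in several variables satisfies the equations of $\cV_Y$, then its first derivatives at $0$ span a space of dimension at most $2m^2$.
\end{itemize}
It holds because coordinates with linearly independent differentials are algebraically independent.

Assume that $\mathrm{Sine}_\beta$ is Pfaffian. The vector $(\rho_{|S|}(S))_{S\subset Y}$ lies in $\cV_Y$ for almost every $Y\subset\R$, and so for every $Y$ by continuity. Replace $Y$ by $\epsilon Y$, and multiply the component $S$ by $\epsilon^{\beta N^2/2-\beta(N-1/2)|S|}$. By \eqref{fusion} the result is
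\[
 \epsilon^{\beta(|S|-N)^2/2}\,|\Delta(S)|^\beta\varrho_{|S|}(\epsilon S).
\]
As $\epsilon\to0$, only the sets with $|S|=N$ survive. Taking $N=|S_0|$ and using \eqref{coulomb}, we conclude that
\begin{equation}\label{QV}
 (Q(S))_{S\subset Y}\in\cV_Y\qquad\text{for every finite $Y\subset\R$ and every choice of charges $\pm1$.}
\end{equation}

Put $D_S(u)=\prod_{y\in S}(u-y)^{\sigma_y}$. For $\kappa>0$, let $d_\kappa(Y)$ be the dimension of the span of the functions
\[
 (u,v)\mapsto\big(D_S(u)/D_S(v)\big)^\kappa,\qquad S\subset Y\text{ neutral},\quad u,v>\max Y.
\]

\begin{lemma}\label{upper}
Assume \eqref{QV}. Let $\kappa=\beta$ if $\beta$ is not an even integer, and let $\kappa=\sqrt\beta$ if $\beta$ is an even integer $\ge4$. Then $d_\kappa(Y)\le2|Y|^2+1$ for every charged set $Y$.
\end{lemma}

\begin{lemma}\label{lower}
If $\kappa>0$ and $\kappa\notin\{1,2\}$, there is a charged set $Y$ with $d_\kappa(Y)>2|Y|^2+1$.
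\end{lemma}

These are proved in Appendices~\ref{a4} and~\ref{a5}. They leave $\beta=1$ in the first case of Lemma~\ref{upper}, $\beta=4$ in the second, and the value $\beta=2$, to which neither case applies. This proves (c).

\section{Remarks and conclusions}\label{sec5}

The factorization found by Kieburg and Guhr, with an arbitrary number of one-point weights, is the only source of Pfaffian formulae of the type \eqref{struct}. Among the $\beta$-ensembles, the three classical values are the only Pfaffian cases, both for ratios of characteristic polynomials and for correlation functions. The two normal forms of Lemma~\ref{normal} reflect the two classical constructions: a confluent determinant, as for $\beta=4$, and a determinant times a Pfaffian, as for $\beta=1$.

The proof of (c) uses \eqref{fusion} only near a single point. It therefore applies to every process whose correlation functions have this local form. Since $\cV_Y$ is closed, it also shows that for $\beta\notin\{1,2,4\}$ the correlation functions of $\mathrm{Sine}_\beta$ are not almost everywhere limits of Pfaffian correlation functions. We have not verified \eqref{fusion} for the edge processes, and we make no claim about them.

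\appendix
\section{Details of the calculations}\label{app}

\subsection{Proof of Lemma~\ref{crit}}\label{a1}

Let $V_0$ be the span of the $f_i$. The space is the direct sum of $V_0$ and $\bigcap_i\ker e_i$. Correspondingly, $\omega$ has the unique expansion $\sum_I\pm\big(\bigwedge_{i\notin I}e_i\big)\wedge\omega_I$, where the $\omega_I$ vanish whenever an argument lies in $V_0$. Under a change of the basis $f_i$ with determinant one, the $\omega_I$ and the $\Pf[M_{ij}]_{i,j\in I}$ with $|I|=k$ both transform as components of an element of $\Lambda^kV_0$. So \eqref{wick} is invariant under such changes.

Assume \eqref{wick}. If $M=0$, take $\gamma=0$. Otherwise $\gamma$ is a multiple of some $\omega_{\{i,j\}}$. Choose the basis so that the only nonzero entries of $M$ above the diagonal are $m_j=M_{r+2j-1,r+2j}$ for $1\le j\le s$, where $r+2s=n$. With $\epsilon_j=e_{r+2j-1}\wedge e_{r+2j}$, the expansion becomes
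\begin{align}
 \omega&=e_1\wedge\dots\wedge e_r\wedge\sum_{J\subset\{1,\dots,s\}}\Big(\prod_{j\in J}m_j\Big)\frac{\gamma^{\wedge|J|}}{|J|!}\wedge\bigwedge_{j\notin J}\epsilon_j\notag\\
 &=\frac{m_1\cdots m_s}{s!}\;e_1\wedge\dots\wedge e_r\wedge\Big(\gamma+\sum_j\frac{\epsilon_j}{m_j}\Big)^{\wedge s}.\label{nf}
\end{align}
This is \eqref{fact}, with $h_i$ and $g$ as claimed.

Conversely, assume \eqref{fact} and put $U=\bigcap_i\ker h_i$. Since $\omega$ is nonzero on $V_0$, the $h_i$ are independent on $V_0$, and $g$ is nondegenerate on $V_0\cap U$. Let $V_1$ be the $g$-orthogonal complement of $V_0\cap U$ in $U$. The whole space is $V_0\oplus V_1$. Choose a basis of $V_0$, of determinant one, whose last $2s$ vectors span $V_0\cap U$ and make $g$ block diagonal. Let $e_i$ be the dual coordinates, extended by zero on $V_1$. Then $h_1\wedge\dots\wedge h_r$ is proportional to $e_1\wedge\dots\wedge e_r$. On $U$ we have $g=\gamma+\sum_j\epsilon_j/m_j$, where $\gamma$ is $g|_{V_1}$ extended by zero. Only $g|_U$ enters \eqref{fact}, so \eqref{nf} holds, the constant being fixed by the normalization. Its first line shows that $e_i=\omega^{\{i\}}$ and that \eqref{wick} holds. \qed

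\subsection{Proof of Lemma~\ref{normal}}\label{a2}

Let $a\in\{a_1,a_2,a_3\}$. The sets $\{b\}$, $\{b,b'\}$ and $\{a,b\}$ in \eqref{L} give
\[
 L_{bb}=0,\qquad\det L_{bb'}=0,\qquad\det L_{ab}=-|a-b|^{-\beta}\ne0.
\]
By Ramsey's theorem we may assume that either all or none of the blocks $L_{bb'}$, $b\ne b'$, vanish. We treat the second case and write $L_{ij}=L_{b_ib_j}$.

Choose the gauge at the $b$'s so that every $L_{ab}$ is the unit matrix, and call this the $a$-gauge. Let $B$ be a set of at least two $b$'s. Then $\Pf L_{B\cup\{a\}}=0$, and this Pfaffian does not depend on $L_{aa}$ because $\Pf L_B=0$. Subtract the block row and column of one point $b_k\in B$ from those of the others, and expand along $a$. This gives
\[
 \Pf[L_{ij}-L_{ik}-L_{kj}]_{b_i,b_j\in B\setminus\{b_k\}}=0 .
\]
For $|B|=2$ it says that each $L_{ij}$ is symmetric. Thus $L_{ij}=-L_{ji}=c_{ij}\nu_{ij}\nu_{ij}^T$ with $c_{ij}\ne0$ and $0\ne\nu_{ij}=\nu_{ji}\in\C^2$. For $|B|=3$ it gives
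\begin{equation}\label{null}
 \det(L_{ij}+L_{jk}+L_{ki})=0 .
\end{equation}
In addition,
\begin{equation}\label{triple}
 0=\Pf L_{\{b_i,b_j,b_k\}}=\pm c_{ij}c_{jk}c_{ki}\det(\nu_{ij},\nu_{ik})\det(\nu_{ji},\nu_{jk})\det(\nu_{ki},\nu_{kj}).
\end{equation}

Call the vertex $i$ of a triple $\{i,j,k\}$ \emph{special} if $L_{ij}$ and $L_{ik}$ have the same column space. This notion does not depend on the gauge. By \eqref{triple}, each triple has one or three special vertices. If $i$ is the only one, then \eqref{null} forces
\begin{equation}\label{apex}
 L_{ij}=L_{ik}\quad\text{in the $a$-gauge, for each choice of $a$.}
\end{equation}
By Ramsey's theorem we may assume that all increasing triples have the same pattern of special vertices. We exclude the three patterns with a single special vertex.

Suppose it is the middle one. The triples $(1,3,4)$ and $(2,3,4)$ show that $L_{31}$, $L_{34}$ and $L_{32}$ have the same column space. Then $3$ is special in $(1,2,3)$, a contradiction.

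Suppose it is the first one. Work in the $a_1$-gauge and put $R_j=L_{a_2b_j}$. Passing to the $a_2$-gauge replaces $L_{ij}$ by $R_i^{-T}L_{ij}R_j^{-1}$. Equation \eqref{apex} in both gauges gives $L_{i3}(R_3^{-1}-R_4^{-1})=0$ for $i=1,2$. The symmetric rank one matrices $L_{13}$ and $L_{23}$ have different kernels, since $3$ is not special in $(1,2,3)$. Hence $R_3=R_4$. But
\[
 \det R_j=\frac{\det L_{a_2b_j}}{\det L_{a_1b_j}}=\Big(\frac{a_1-b_j}{a_2-b_j}\Big)^\beta
\]
takes different values for $j=3,4$, a contradiction. If the special vertex is the last one, reverse the order of these four points.

So all vertices are special, and all $\nu_{ij}$ are parallel in the $a_1$-gauge. A common gauge transformation at the $b$'s gives $L_{bb'}=\diag(g(b,b'),0)$ with $g(b,b')\ne0$ for $b\ne b'$. For each $a$, the matrix $L_{ab}^{-T}L_{bb'}L_{ab'}^{-1}$ is symmetric, because it is $L_{bb'}$ in the $a$-gauge. This says that the second columns of $L_{ab}$ and $L_{ab'}$ are parallel. A gauge transformation at $a$ now gives \eqref{tri}. A final diagonal gauge transformation restores the normalization \eqref{L}. \qed

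\subsection{Proof of Lemma~\ref{hol}}\label{a3}

Let $\C^*$ be the field of complex sequences modulo a free ultrafilter. Each $\phi_i$ defines the element $(\phi_i(b_k))_k$ of $\C^*$. In the same way, the field $\mathcal M$ of meromorphic germs at $0$ embeds in $\C^*$. Let $\mathcal F\subset\mathcal M$ be generated over $\C$ by the germs in (i), the germs $(b_j-x)^\beta$, and the germs $(x-z)^\beta$ for rational points $z$ with $\im z>0$.

The field $\mathcal F$ is countably generated. The field $\mathcal M$ has uncountable transcendence degree over $\C$, since it contains all $e^{\lambda x}$. Hence $\mathcal F(\phi_1,\dots,\phi_d)\subset\C^*$ embeds over $\mathcal F$ into the algebraic closure of $\mathcal M$, which is the field of convergent Puiseux series. Let $\hat\phi_i$ be the image of $\phi_i$. These series define holomorphic functions on a small half disc $H$. Properties (i) and (ii) hold because the embedding is injective and fixes $\mathcal F$.

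For (iii), fix $x'=b_j$. The given identity holds for all $x=b_k$ with $k>j$, so it is a polynomial relation over $\mathcal F$. Therefore
\[
 (b_j-x)^\beta P_1(\hat\phi(x),\phi(b_j))=P_2(\hat\phi(x),\phi(b_j))
\]
for $x\in H$ near $0$, and for all $x\in H$ by analytic continuation. Now fix a rational point $x\in H$ and let $j$ vary. The last identity is again a polynomial relation over $\mathcal F$, this time in the variable $x'$. It thus holds with $b_j,\phi(b_j)$ replaced by $x',\hat\phi(x')$, first near $0$ and then on the convex set $\{x'\in H:\im x'<\im x\}$. Continuity in $x$ completes the proof. \qed

\subsection{Proof of Lemma~\ref{upper}}\label{a4}

\paragraph{The case where $\beta$ is not an even integer.}
Let $d=d_\beta(Y)$. By analyticity we can choose $\max Y<u_1<v_1<\dots<u_d<v_d$ such that the $d$ vectors $\big((D_S(u_l)/D_S(v_l))^\beta\big)_{S\text{ neutral}}$ are linearly independent. Add a point $u_l'$ just to the right of each $v_l$. Give $u_l,v_l,u_l'$ the charges $+1,-1,+1$, and apply \eqref{QV} to the enlarged set.

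Continue analytically in $u_l'$, passing over $v_l$ in the upper half plane, and let $u_l'$ tend to $u_l$ from the right. The vector stays in the variety. The factor joining $u_l'$ to $u_l$ tends to zero. The factor joining $u_l'$ to $v_l$ tends to $\zeta|u_l-v_l|^{-\beta}$, where $\zeta=e^{-i\pi\beta}\ne1$. All other factors of $u_l'$ tend to those of $u_l$.

Apply \eqref{sum} with the weights $\tau_l/\epsilon,\ \epsilon,\ -\tau_l/\epsilon$ at $u_l,v_l,u_l'$. The terms which contain $u_l$ or $u_l'$ but not $v_l$ cancel. Letting $\epsilon\to0$, we find that $\cV_Y$ contains the vector with components
\[
 \sum_{T\subset\{1,\dots,d\}}(1-\zeta)^{|T|}\,\tau^T\,Q\big(S\cup\{u_l,v_l:l\in T\}\big).
\]
Its derivative in $\tau_l$ at $\tau=0$ is $(1-\zeta)|u_l-v_l|^{-\beta}Q(S)\,(D_S(u_l)/D_S(v_l))^\beta$. By (D), $d\le2|Y|^2$.

\paragraph{The case of even $\beta\ge4$.}
Now $Q(S)$ is a rational function of the positions, so \eqref{QV} holds for all distinct complex points. We use the vertex operators of a rank one lattice \cite{Kac} in the following explicit form.

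Let $\Lambda=\C[p_1,p_2,\dots]$, and consider sequences $\varphi=(\varphi_n)_{n\in\mathbb Z}$ in $\Lambda$. For a finite charged set $S\subset\C$ of total charge $n$, put
\[
 p_r(S)=\sum_{y\in S}\sigma_yy^r,\qquad\varphi[S]=\varphi_n(p(S))\prod_{\{y,y'\}\subset S}(y-y')^{\beta\sigma_y\sigma_{y'}}.
\]
These numbers determine $\varphi$. We identify $\Lambda$ with the sequences supported at $n=0$, so that $1[S]=Q(S)$. For $j\in\mathbb Z$ define
\[
 (E_j^\pm\varphi)[S]=\oint\frac{dx}{2\pi i}\,x^j\,\varphi[S\cup\{x^\pm\}].
\]
Here $x^\pm$ has charge $\pm1$, and the contour is a circle about $0$ enclosing $S$. Expansion at $x=\infty$ shows that $E_j^\pm\varphi$ is again a sequence in $\Lambda$. Let $\mathfrak g$ be the Lie algebra generated by these operators.

Let $P$ be a polynomial vanishing on $\cV_Y$, and put $\Pi(\varphi)=P((\varphi[S])_{S\subset Y})$. For an operator $E$, write $\partial_E\Pi(\varphi)=\frac d{dt}\Pi(\varphi+tE\varphi)|_{t=0}$. We claim that
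\begin{equation}\label{tangent}
 (\partial_{E_1}\cdots\partial_{E_k}\Pi)(1)=0\qquad\text{for all }E_1,\dots,E_k\in\mathfrak g .
\end{equation}
The left side is the coefficient of $t_1\cdots t_k$ in $\Pi((1+t_kE_k)\cdots(1+t_1E_1)1)$. Suppose first that the $E_i$ are generators. Then this coefficient is an integral over nested circles $|x_1|>\dots>|x_k|$. The integrand is a monomial in the $x_i$ times the coefficient of $t_1\cdots t_k$ in
\[
 P\Big(\Big(\sum_{T\subset\{1,\dots,k\}}t^T\,Q(S\cup\{x_i:i\in T\})\Big)_{S\subset Y}\Big),
\]
which vanishes by \eqref{QV} and \eqref{sum}. The general case follows from linearity and $[\partial_E,\partial_{E'}]=\partial_{[E',E]}$.

By \eqref{tangent}, the formal series $\exp(\sum_it_iE_i)1$, evaluated on the subsets of $Y$, satisfies the equations of $\cV_Y$. Let $\mathfrak g_0\subset\mathfrak g$ consist of the operators which preserve the index $n$, and put $U=\mathfrak g_01\subset\Lambda$. Then (D) gives
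\begin{equation}\label{Ubound}
 \dim\big\{(\varphi(p(S)))_{S\subset Y\text{ neutral}}:\varphi\in U\big\}\le2|Y|^2 .
\end{equation}

It remains to find enough elements of $U$. Exchanging the two contours gives
\[
 ([E_i^+,E_j^-]\varphi)[S]=-\oint\frac{dv}{2\pi i}\Res_{u=v}u^iv^j\varphi[S\cup\{u^+,v^-\}].
\]
For $\varphi\in\Lambda$ and neutral $S$ we have $\varphi[S\cup\{u^+,v^-\}]=(u-v)^{-\beta}(\Gamma(u,v)\varphi)[S]$, where
\[
 \Gamma(u,v)=\exp\Big(\beta\sum_{r\ge1}\frac{p_r}r(v^{-r}-u^{-r})\Big)\exp\Big(\sum_{r\ge1}(u^r-v^r)\frac{\partial}{\partial p_r}\Big).
\]
By linear combination we may replace $u^iv^j$ by $(u-v)^{\beta-1-k}v^j$, for $0\le k\le\beta-1$. Thus every coefficient in $v$ of $\partial_u^k\Gamma|_{u=v}$ is the action on $\Lambda$ of an element of $\mathfrak g_0$. Since $\beta\ge4$, this includes every coefficient of $v^jt^k$ in $\Gamma(ve^t,v)$ with $k\le3$.

The coefficient of $v^{-r}t$, $r\ge1$, is $\beta p_r$. Hence $p_r\in U$. The coefficient of $v^0t^3$ equals that in $\Gamma(ve^{t/2},ve^{-t/2})$. In the variables $\tilde p_r=\sqrt\beta\,p_r$ it is $\beta^{3/2}J$, where
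\[
 J=\frac12\sum_{a,b\ge1}\Big((a+b)\,\tilde p_a\tilde p_b\frac{\partial}{\partial\tilde p_{a+b}}+ab\,\tilde p_{a+b}\frac{\partial^2}{\partial\tilde p_a\partial\tilde p_b}\Big).
\]
As $J1=0$, we have $JE1=[J,E]1$ for $E\in\mathfrak g_0$. So $U$ is stable under $J$.

The operator $J$ is the cut-and-join operator. Each Schur function $s_\lambda(\tilde p)$ is an eigenfunction, with eigenvalue the sum of the contents of $\lambda$ \cite{Gou}. For the hook $(a|b)$ of size $r=a+b+1$, this sum is $r(a-b)/2$. We also use the standard identities \cite[Chapter~I]{Mac}
\[
 \tilde p_r=\sum_{a+b+1=r}(-1)^bs_{(a|b)},\qquad\exp\sum_{r\ge1}\frac{\tilde p_r}r(x^r-y^r)=1+(x-y)\sum_{a,b\ge0}x^a(-y)^bs_{(a|b)}.
\]
The terms of the first identity have distinct eigenvalues, so $U$ contains every $s_{(a|b)}(\tilde p)$. At $x=1/v$, $y=1/u$ and $p=p(S)$, the left side of the second identity is $(D_S(u)/D_S(v))^{\sqrt\beta}$ for neutral $S$ and large $u,v$. Hence \eqref{Ubound} gives $d_{\sqrt\beta}(Y)\le2|Y|^2+1$. \qed

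\subsection{Proof of Lemma~\ref{lower}}\label{a5}

Take distinct real points $a_1,\dots,a_n$ of charge $-1$ and $b_1,\dots,b_n$ of charge $+1$. Add nine further disjoint sets $S_1,\dots,S_9$, each with six points of either charge. Then $|Y|=2n+108$. Put $R_l(u,v)=(D_{S_l}(u)/D_{S_l}(v))^\kappa$.

We choose the $S_l$ so that the following holds at every point $(a_i,b_j)$: the Taylor polynomials of $R_1,\dots,R_9$, truncated at degree two in each variable, are linearly independent. To see that this is possible, normalize $R_l(a_i,b_j)=1$. The condition is then that a $9\times9$ determinant is nonzero, and this determinant is rational in the $108$ positions. A complex monic sextic can have arbitrary values and first two derivatives at $a_i$ and $b_j$. So, for complex positions, each truncated $R_l$ can be any product $(1,*,*)\otimes(1,*,*)$, and such products span $\C^9$. Hence none of the $n^2$ determinants vanishes identically, and generic real positions will do.

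We claim that the $9n^2$ functions
\[
 \Big(\frac{(u-b_j)(v-a_i)}{(u-a_i)(v-b_j)}\Big)^\kappa R_l(u,v),
\]
which belong to the neutral sets $\{a_i,b_j\}\cup S_l$, are linearly independent. Consider a relation with coefficients $c_{ijl}$, and fix $i,j$.

Suppose $\kappa$ is not an integer. Continuing $u$ around $a_i$ multiplies exactly the terms with this $i$ by $e^{-2\pi i\kappa}\ne1$. The same holds for $v$ around $b_j$. Taking differences gives $\sum_lc_{ijl}R_l\equiv0$.

Suppose $\kappa$ is an integer, so that $\kappa\ge3$. In the Laurent expansion at $(a_i,b_j)$, only the terms with indices $i,j$ contribute negative powers of both variables. Hence the Taylor coefficients of $\sum_lc_{ijl}R_l$ of degree less than $\kappa$ in each variable vanish.

In both cases the choice of the $S_l$ gives $c_{ijl}=0$. Thus $d_\kappa(Y)\ge9n^2$, which exceeds $2(2n+108)^2+1$ for large $n$. \qed

\begin{thebibliography}{99}
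\bibitem{Meh} M.~L. Mehta, \emph{Random Matrices}, 3rd ed., Elsevier, 2004.
\bibitem{For} P.~J. Forrester, \emph{Log-Gases and Random Matrices}, Princeton University Press, 2010.
\bibitem{BS} A.~Borodin and E.~Strahov, Averages of characteristic polynomials in random matrix theory, \emph{Comm. Pure Appl. Math.} \textbf{59} (2006) 161; arXiv:math-ph/0407065.
\bibitem{KG} M.~Kieburg and T.~Guhr, A new approach to derive Pfaffian structures for random matrix ensembles, \emph{J. Phys. A} \textbf{43} (2010) 135204.
\bibitem{Kie1} M.~Kieburg, Surprising Pfaffian factorizations in random matrix theory with Dyson index $\beta=2$, arXiv:1109.5109.
\bibitem{Kie2} M.~Kieburg, Mixing of orthogonal and skew-orthogonal polynomials and its relation to Wilson RMT, arXiv:1202.1768.
\bibitem{KK} T.~Kanazawa and M.~Kieburg, GUE-chGUE transition preserving chirality at finite matrix size, arXiv:1804.03985.
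\bibitem{BOS} A.~Borodin, G.~Olshanski and E.~Strahov, Giambelli compatible point processes, \emph{Adv. Appl. Math.} \textbf{37} (2006) 209.
\bibitem{ASW} G.~Akemann, E.~Strahov and T.~R. W\"urfel, Averages of products and ratios of characteristic polynomials in polynomial ensembles, arXiv:2003.08128.
\bibitem{AAKP} G.~Akemann, G.~Angermann, M.~Kieburg and A.~Padellaro, Derivative relations for determinants, Pfaffians and characteristic polynomials in random matrix theory, arXiv:2603.29510.
\bibitem{VV} B.~Valk\'o and B.~Vir\'ag, Continuum limits of random matrices and the Brownian carousel, \emph{Invent. Math.} \textbf{177} (2009) 463.
\bibitem{Sin} C.~D. Sinclair, Ensemble averages when $\beta$ is a square integer, arXiv:1008.4362.
\bibitem{SW} C.~D. Sinclair and J.~M. Wells, Hyperpfaffian correlations for beta-ensembles: beta an even square integer, arXiv:2509.05487.
\bibitem{CL} S.~Chabredier and T.~Lebl\'e, DLR variational principle for the one-dimensional log-gas and another proof of existence of Sine-beta, arXiv:2611.19271.
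\bibitem{Che} C.~Chevalley, \emph{The Algebraic Theory of Spinors}, Columbia University Press, 1954.
\bibitem{TW} C.~A. Tracy and H.~Widom, Correlation functions, cluster functions, and spacing distributions for random matrices, \emph{J. Stat. Phys.} \textbf{92} (1998) 809.
\bibitem{AN} T.~Assiotis and J.~Najnudel, Moments of C$\beta$E field partition function, $\mathsf{Sine}_\beta$ correlations and stochastic zeta, arXiv:2602.08739.
\bibitem{Kac} V.~Kac, \emph{Vertex Algebras for Beginners}, 2nd ed., American Mathematical Society, 1998.
\bibitem{Gou} I.~P. Goulden, A differential operator for symmetric functions and the combinatorics of multiplying transpositions, \emph{Trans. Amer. Math. Soc.} \textbf{344} (1994) 421.
\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.
\end{thebibliography}

\end{document}
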